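\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\F{\mathcal F_n^g}
\def\C{\mathcal C_n^g}
\def\W{\mathcal W_n^g}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\X{\mathbb X}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}

\title[Random factorizations in arbitrary genus]{Exact generation and scaling limits of factorizations\\ of a long cycle in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fixed $g$, F\'eray, Louf and Th\'evenin gave an asymptotically uniform sampler for the factorizations of the $n$-cycle into $n-1+2g$ transpositions, and found the limits of their chord and genus processes. We remove the restriction on the genus. A cancellation-free bijective proof of Jackson's formula gives an exactly uniform sampler for all $n$ and $g$, with expected running time $O(n+g\log n)$. For every sequence $g_n\to\infty$, we show that the macroscopic chords are asymptotically independent and uniform, we compute their rate, and we prove a law of large numbers for the genus process.
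\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview of the results}
Let $n\ge2$ and $g\ge0$. Put $N=n-1$, $m=N+2g$ and $c=(1\,2\,\cdots\,n)$. We study a uniform element $F=(t_1,\dots,t_m)$ of the set $\F$ of $m$-tuples of transpositions with product $c$, called factorizations of genus $g$.

Jackson \cite{Jac} computed the Hurwitz number $|\F|$ using characters; see also \cite{SSV}. Goulden \cite{Gou} gave a combinatorial proof of the formula, written as an alternating sum, through the join-cut operator. Bernardi and Morales \cite{BM} gave bijections for colored factorizations, from which uncolored counts follow by inclusion-exclusion. These approaches involve signs and do not directly yield a sampler.

The scaling limit of $F$ was found in genus $0$ in \cite{FK,The}, and in any fixed genus by F\'eray, Louf and Th\'evenin \cite{FLT}. Their proof rests on a linear time sampler which is asymptotically uniform when $g$ is fixed. They also sketch an exact rejection method, whose success probability decays exponentially in $g$. When $n$ and $g$ both grow, several families of Hurwitz numbers have been estimated \cite{CLW,BL,LT}. In particular, the bounds of \cite{LT} imply that the first few factors of $F$ are asymptotically uniform when $2g/n-\log n\to\infty$. We know of no other result on the shape of $F$ in growing genus.

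We extend the three main results of \cite{FLT} (generation, chord process, genus process) to all genera.

\emph{Conventions.} Permutations are multiplied from left to right, and $\kappa(\pi)$ is the number of cycles of $\pi$. We write $[n]=\{1,\dots,n\}$ and $(n)_j=n(n-1)\cdots(n-j+1)$. For $g\ge1$, define $\tau>0$, $\rho$ and $\lambda$ by
\begin{equation}\label{eq:tau}
\tau\coth\tau=\frac mN,\qquad \rho=\tanh\tau,\qquad \lambda=\tau\coth\tau+\tau .
\end{equation}
If $g=o(n)$, then $\rho\sim\lambda-1\sim\tau\sim\sqrt{6g/n}$.

\subsection{Exact random generation}
Let $\W$ be the set of \emph{odd words}: words of length $m$ on the alphabet $[N]$ in which every letter occurs an odd number of times.

\begin{theorem}\label{thm:bij}
There is an explicit map $\W\times[n]^m\to\F$ whose fibers all have size $4^g\,n!$. Hence $4^g|\F|$ equals $n^{m-1}$ times the number of partitions of $[m]$ into $n-1$ blocks of odd size.
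\end{theorem}

The count is equivalent to Jackson's formula; the new part is the map. In genus $0$ it reduces to Pitman's construction of trees by coalescing forests \cite{Pit99}. The odd blocks and the factor $4^g$ parallel the odd cycles in the model of Chapuy, F\'eray and Fusy for unicellular maps \cite{CFF}.

\begin{theorem}\label{thm:gen}
An exactly uniform element of $\F$ can be generated in expected time $O(n+g\log n)$, with a constant independent of $n$ and $g$.
\end{theorem}

As in \cite{Dev12}, arithmetic operations, $\exp$, $\log$ and drawing a uniform variable have unit cost. The running time is linear in the length of the output when $g=O(n/\log n)$. For larger $g$ it is within a factor $\log n$ of linear, and we have not been able to remove this factor.

\subsection{Sieves and their scaling limits}
Draw $(a\,b)$ as the chord $[e^{-2\pi ia/n},e^{-2\pi ib/n}]$. Its \emph{length} is the distance between $a$ and $b$ in $\mathbb Z/n\mathbb Z$. Following \cite{FLT}, the \emph{sieve} $\X_k$ is the union of the unit circle and the chords of $t_1,\dots,t_k$; sieves carry the Hausdorff distance. The \emph{genus} of a list of transpositions is the least genus of a factorization of $c$ that starts with this list. It is given by
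\begin{equation}\label{eq:G}
2G(t_1,\dots,t_k)=k+1-\kappa(t_k\cdots t_1c).
\end{equation}
For disjoint transpositions this is the genus of their chord diagram. We write $G_k=G(t_1,\dots,t_k)$.

Let $\xi_1,\xi_2,\dots$ be independent. Each is a uniform transposition with probability $\rho$, and the identity otherwise. Identity terms are omitted when computing a genus.

\begin{theorem}\label{thm:sieve}
Let $n\to\infty$ and $g=g_n\to\infty$, and fix $C,\eps>0$. One can couple $F$ and $(\xi_i)$ so that, with probability tending to $1$, the following hold for all $i\le C/\rho$:
\begin{enumerate}
\item if $\xi_i\ne\id$, then $t_i=\xi_i$;
\item if $\xi_i=\id$, then $t_i$ has length at most $\eps n$;
\item $G_i=G(\xi_1,\dots,\xi_i)$.
\end{enumerate}
\end{theorem}

A \emph{uniform chord} is one with independent uniform endpoints on the circle.

\begin{corollary}\label{cor:sieve}
Let $n\to\infty$ and $g\to\infty$. The final sieve $\X_m$ converges in probability to the closed disk. Moreover:
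\begin{enumerate}
\item If $g=o(n)$, the process $(\X_k,G_k)$ taken at $k=\lfloor s\sqrt{n/(6g)}\rfloor$, $s\ge0$, converges in distribution in the Skorokhod topology. The limit is the sieve and the genus of independent uniform chords arriving as a Poisson process of rate $1$.
\item If $g/n\to\alpha\in(0,\infty]$, then $(\X_k,G_k)_{k\ge0}$ converges in distribution with no time change. In the limit, each step independently adds a uniform chord with probability $\tanh\tau_\alpha$, where $\tau_\alpha\coth\tau_\alpha=1+2\alpha$.
\end{enumerate}
\end{corollary}

Together with \cite{FLT,The}, this gives the scaling limit along a subsequence of any sequence $(g_n)$.

Here is the idea of the proof. If a prefix leaves a long cycle to be factorized, its probability is a ratio of two known numbers. Such prefixes are rare, but the sequence $(\xi_i)$ produces one infinitely often. This gives lower bounds for the probabilities of disjoint events, and these bounds add up to $1-o(1)$.

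\subsection{The genus process}
Only a bounded number of handles appear on the time scale $1/\rho$. To describe the others, let $x^*\in[0,1]$ solve $x^*e^{-x^*}=xe^{-x}$, and put
\[
u(x)=\frac x2-1+\frac{x^*}{x}-\frac{(x^*)^2}{2x}\qquad(x>0),\qquad u(0)=0 .
\]
Then $u'(x)=\frac12(1-x^*/x)^2$. Thus $u$ vanishes on $[0,1]$, and $u(1+h)\sim\frac23h^3$ as $h\downarrow0$.

\begin{theorem}\label{thm:genus}
If $n\to\infty$ and $g\to\infty$, then, in probability,
\[
\max_{0\le k\le m}\left|\frac{G_k}{g}-1+\frac{u(\lambda(1-k/m))}{u(\lambda)}\right|\longrightarrow0 .
\]
In particular, if $g=o(n)$, then $G_{\lfloor x\sqrt{6gn}\rfloor}/g\to1-(1-x)_+^3$ for every $x\ge0$.
\end{theorem}

The single window $\sqrt n$ of fixed genus therefore separates into two. When $g=o(n)$, the first handle appears at a time of order $\sqrt{n/g}$, and the bulk of the genus at times of order $\sqrt{ng}$. The function $u$ is the excess per vertex of the Erd\H os--R\'enyi giant component. It also governs the distance travelled by the unconditioned transposition walk \cite{BD}.

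\subsection{Outline of the paper}
Section~\ref{sec:bij} constructs the map, and Section~\ref{sec:gen} turns it into an algorithm. Sections~\ref{sec:sieve} and~\ref{sec:genus} prove Theorems~\ref{thm:sieve} and~\ref{thm:genus}.

\section{Marked permutations and odd words}\label{sec:bij}

Let $\C$ be the set of $m$-tuples of transpositions whose product is any $n$-cycle. Each such tuple has a unique relabeling that fixes $1$ and has product $c$. This gives an $(n-1)!$-to-one map $\C\to\F$.

For $x,y$ in the same cycle of $\pi$, write $[x,y)=\{x,\pi(x),\dots,\pi^{-1}(y)\}$, with $[x,x)=\emptyset$. Passing from $\pi$ to $\pi\,(x\,y)$ \emph{splits} this cycle into $[x,y)$ and $[y,x)$. If $x$ and $y$ are in different cycles, it \emph{merges} them.

\subsection{The elementary move}
A \emph{marked permutation} is a pair $(\pi,S)$, where $S\subseteq[n]$ meets each cycle of $\pi$ in an odd number of points. Its \emph{level} is $|S|-1$. Let $\nu(b)$ be the first element of $S$ in the sequence $b,\pi(b),\pi^2(b),\dots$

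A \emph{move} is a pair $(a,b)\in[n]^2$ with $a\ne\nu(b)$. Put $R=S\triangle\{a\}$. The move outputs a transposition $t$ and a set $S'$, as follows.
\begin{enumerate}
\item[(i)] If $a$ and $b$ are in different cycles, or in the same cycle with $|R\cap[b,a)|$ odd, then $t=(a\,b)$ and $S'=R$.
\item[(ii)] Otherwise, let $d$ be the first element of $R$ in $b,\pi(b),\dots$ Set $S'=(R\setminus\{d\})\cup\{b\}$ and $t=(x\,y)$, where $x=\pi(d)$, and $y=a$ if $a\ne d$, while $y=b$ if $a=d$.
\end{enumerate}

\begin{lemma}\label{lem:move}
The pair $(\pi t,S')$ is a marked permutation. Conversely, fix $\pi,t,S'$ such that $(\pi t,S')$ is a marked permutation. The number of triples $(S,a,b)$ with output $(t,S')$ is $1$ if $t$ is a merge, and $4$ if $t$ is a split.
\end{lemma}

\begin{proof}
If $a$ and $b$ are in different cycles, $R$ is even on the cycle of $a$ and odd on that of $b$, so it is odd on their union. Conversely, given a merge and $S'$, exactly one of the two merged cycles meets $S'$ evenly. This decides which endpoint of $t$ is $a$, and then $S=S'\triangle\{a\}$.

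Now let $a$ and $b$ be in the same cycle. Then $R$ is even on this cycle, and the condition $a\ne\nu(b)$ says exactly that $R$ meets $[b,a)\cup\{a\}$. In case (i), both new cycles meet $S'$ oddly. In case (ii), $d$ exists and lies in $[b,a)\cup\{a\}$.
\begin{itemize}
\item If $a\ne d$, then $a\ne b$, and $|S'\cap[x,a)|=|R\cap[b,a)|-1$ is odd.
\item If $a=d$, then $x\ne b$ because $R$ has a second point on the cycle, and $S'\cap[b,x)=\{b\}$.
\end{itemize}
In both cases the two new cycles meet $S'$ oddly.

Conversely, fix one of the two orderings $(x,y)$ of the endpoints of a split, with $S'$ odd on $[x,y)$ and on $[y,x)$. It has exactly one preimage of type (i) with $(b,a)=(x,y)$. In a preimage of type (ii), we must have $d=\pi^{-1}(x)$, and $b$ must be the last element of $S'$ in $[y,x)$. This forces $R=(S'\setminus\{b\})\cup\{d\}$, with $a=y$ if $y\ne b$ and $a=d$ if $y=b$. These choices do give a move of type (ii). Indeed, in the first case $R\cap[b,a)=\{d\}\cup(S'\cap[x,y))$ is even and nonempty. In the second, $R\cap[b,a)=\emptyset$ and $a\in R$. So each ordering has two preimages.
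\end{proof}

\subsection{Proof of Theorem~\ref{thm:bij}}
A move lowers the level by one if $a\in S$, and raises it by one otherwise. At level $k$, for each $b$, there are $k$ \emph{down} moves and $N-k$ \emph{up} moves.

Let $(w,b)\in\W\times[n]^m$, and let $O_i$ be the set of letters that occur an odd number of times in $w_{i+1}\cdots w_m$. Start from $(\id,[n])$ and perform the following move $(a_i,b_i)$ at step $i$.
\begin{itemize}
\item If $w_i$ is the $j$th smallest element of $O_{i-1}$, then $a_i$ is the $j$th smallest element of $S\setminus\{\nu(b_i)\}$.
\item If $w_i$ is the $j$th smallest element of $[N]\setminus O_{i-1}$, then $a_i$ is the $j$th smallest element of $[n]\setminus S$.
\end{itemize}
The level after step $i$ is $|O_i|$. We obtain a bijection from $\W\times[n]^m$ to the sequences of $m$ moves that end at level $0$. At level $0$ the permutation is an $n$-cycle, so the output transpositions form an element of $\C$.

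Every element of $\C$ has exactly $g$ splits. Choose the final mark in one of $n$ ways and apply Lemma~\ref{lem:move} backwards. This shows that every element of $\C$ is obtained $n4^g$ times. Composing with $\C\to\F$ proves the theorem. \qed

\subsection{Counting completions}
Let $H_r(\pi)$ be the number of $r$-tuples of transpositions such that $\pi t_1\cdots t_r$ is an $n$-cycle. Such a tuple has $(r+1-\kappa(\pi))/2$ splits. Running the argument above from every marking $S$ of $\pi$ gives
\[
n\,2^{r+1-\kappa(\pi)}H_r(\pi)=n^r\,r!\,[z^r]\sum_S\sinh^{|S|-1}z\,\cosh^{n-|S|}z .
\]
The odd subsets of a cycle of length $\ell$ contribute a factor $\sinh(\ell z)$. If $\pi$ has cycle lengths $\ell_1,\ell_2,\dots$, we get
\begin{equation}\label{eq:Z}
Z_z(\pi):=\sum_{r\ge0}H_r(\pi)\frac{(2z/n)^r}{r!}=\frac1n\,\frac{\prod_i2\sinh(\ell_iz)}{2\sinh z}.
\end{equation}
Formulas of this kind are usually derived from hook characters; compare \cite{Jac,AK}. In particular,
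\begin{equation}\label{eq:count}
|\C|=(n-1)!\,|\F|=4^{-g}n^{m-1}m!\,[z^m]\sinh^Nz .
\end{equation}

\section{The generation algorithm}\label{sec:gen}

\subsection{Odd Poisson variables}
Let $X^{(z)}$ be such that $2X^{(z)}+1$ is a Poisson variable of parameter $z$ conditioned to be odd. Since
\[
\E s^{X^{(z)}}=\frac{\sinh(z\sqrt s)}{\sqrt s\,\sinh z}=\prod_{k\ge1}\frac{\pi^2k^2+z^2s}{\pi^2k^2+z^2},
\]
it is a sum of independent Bernoulli variables. Its mean is $\frac12(z\coth z-1)$. Its variance is $\frac14(z\coth z-z^2/\sinh^2z)$, which lies between half the mean and the mean.

For $g\ge1$, let $Y=X_1+\dots+X_N$ be a sum of independent copies of $X^{(\tau)}$. By \eqref{eq:tau}, $\E Y=g$, and so $g/2\le\operatorname{Var}Y\le g$.

We use two classical facts about a sum of independent Bernoulli variables with mean $\mu$ and variance $s^2$. If $\mu$ is an integer, then it is a mode \cite{Dar}. Also, the probability of the value $j$ is $(2\pi s^2)^{-1/2}e^{-(j-\mu)^2/2s^2}+O(s^{-2})$, with an absolute constant (see \cite{Pit97}). Both extend to infinite sums: replace the tail by one Bernoulli variable with the same mean and pass to the limit. With Chebyshev's inequality they give, for an absolute constant $c_0>0$,
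\begin{gather}
\P(Y=g)=\max_j\P(Y=j)\ge c_0/\sqrt g,\label{eq:mode}\\
\P(Y=g-j)\sim\P(Y=g)\qquad(j\text{ fixed},\ g\to\infty).\label{eq:flat}
\end{gather}

\subsection{Proof of Theorem~\ref{thm:gen}}
\emph{Step 1: a uniform odd word in time $O(m)$.} For $g=0$, take a uniform permutation. For $g\ge1$, the letter multiplicities of a uniform odd word are distributed as $(2X_i+1)_{i\le N}$ given $Y=g$. We sample them by rejection and then shuffle. By \eqref{eq:mode}, this takes $O(\sqrt m)$ trials on average. It suffices to compute $\tau$ by bisection up to a factor $1+1/m$: this does not change the conditional law, and it changes $\P(Y=g)$ by a bounded factor.

Each trial can be done in expected time $O(\sqrt m)$, following \cite{Dev12}. Recall that Poisson and binomial variables can be generated in bounded expected time \cite{Dev86}. If $N^2\le m$, then $\tau$ is bounded below, and we get each $X_i$ by drawing Poisson variables until one is odd. If $N^2>m$, we draw the numbers of indices with $X_i=0,1,2,\dots$ as successive binomial variables, and assign them to letters at random only after a success. A trial then costs $O(1+\max X_i)$, and $\E\max X_i=O(g/N+\log N)=O(\sqrt m)$.

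\emph{Step 2: the moves.} The word prescribes a sequence of $g$ up steps and $N+g$ down steps. Given this sequence, each move is uniform among the moves in the prescribed direction. We draw $b$ uniformly in $[n]$, and $a$ uniformly in $S$ or in its complement, both stored as arrays. We redraw the pair if $a=\nu(b)$. A down step from level $k$ causes $1/k$ rejections on average. Every level $k\ge1$ is left downwards at least once, so the expected total is $O(g+\log n)$.

The cycles are stored as circular skip lists \cite{Pug}. Give the points independent heights, independent of the moves, with $\P(\text{height}\ge i)=2^{-i}$. In each cycle, the points of height at least $i$ form a doubly linked list, called \emph{layer} $i$. A link from $x$ to $x'$ stores two bits: the parity of the number of marks in the arc $(x,x']$, and whether this number is zero.

The usual skip list procedures can test whether two points share a cycle, find the parity of an arc, find the next mark, change a mark, and multiply by a transposition. Each takes expected time $O(\log n)$. This suffices for the $g$ up steps, the $g$ splits and the rejected pairs.

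It remains to treat the down steps with $a$ and $b$ in different cycles. We process every pair by climbing the layers from $a$ and from $b$ simultaneously. Let $j$ be the smaller of the maximal heights of the two cycles. In layer $j$ we go round one of the two lists and see that the cycles differ. We then relink layers $0,\dots,j$ and recompute the bits of the new links.

In each higher layer no pointer changes, and only one arc does. If the lower cycle is that of $a$, it is inserted just before $b$ and brings an even number of marks. If it is that of $b$, it is inserted just before $a$ and brings an odd number of marks, while $a$ loses its mark. In both cases the parity bits are unchanged, and a nonempty arc stays nonempty. So we only switch bits from empty to nonempty, and we stop at the first arc that was already nonempty. No arc is empty initially. Hence each such switch can be charged to an earlier operation that recorded the arc as empty.

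The work in layer $i$ is a walk to the nearest points of greater height, or round the list. Whether it takes place, and from where, depends only on the moves and on layers $0,\dots,i$. Given these, its expected length is $O(1)$. It is therefore enough to bound the sum of $j+1$ over all merges.

Let $n_i$ be the number of points of height at least $i$. The number of cycles containing such a point drops by one at each merge with $j\ge i$, and rises by at most one at each split. So there are at most $(n_i+g)\mathbf 1_{n_i>0}$ merges with $j\ge i$. The sum over $i$ has expectation $O(n+g\log n)$.

\emph{Step 3: relabeling.} The map $\C\to\F$ takes time $O(m)$. The output is uniform by Theorem~\ref{thm:bij}. \qed

\section{Proof of the scaling limit theorem}\label{sec:sieve}

From now on $n\to\infty$ and $g\to\infty$. Since $\tau\coth\tau\le1+\tau^2/3$, we have $1/\rho=O(1+\sqrt{n/g})=o(\sqrt n)$.

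\subsection{Prefixes that leave a long cycle}
We have $[z^{N+2j}]\sinh^Nz=\tau^{-N-2j}\sinh^N\tau\;\P(Y=j)$ and $\tau/m=\rho/N$. So \eqref{eq:count} and \eqref{eq:flat} give, for fixed even $k$,
\begin{equation}\label{eq:ratio}
\frac{|\mathcal F_n^{g-k/2}|}{|\F|}\sim\Big(\frac{2\tau}{nm}\Big)^k=\Big(\rho\Big/\binom n2\Big)^k .
\end{equation}

\begin{lemma}\label{lem:rec}
Let $f_1,f_2,\dots$ be independent uniform transpositions, and fix $k_0$. The first $k\ge k_0$ such that $f_k\cdots f_1c$ is an $n$-cycle is tight as $n\to\infty$.
\end{lemma}

\begin{proof}
By conjugation invariance, the times at which $f_k\cdots f_1c$ is an $n$-cycle form a renewal process. By \eqref{eq:Z}, $Z_z(c)=\frac1n\sum_{j=0}^Ne^{(N-2j)z}$. The probability of a renewal at time $k$ is thus $\frac1n\sum_{j=0}^N(1-2j/N)^k$. It tends to $r_k=\mathbf 1_{k\text{ even}}/(k+1)$.

By the renewal equation, the first-return probabilities converge to the coefficients of $1-1/\sum_kr_ks^k$. These sum to $1$, because $\sum r_k=\infty$. So the first return time is tight, and so is the $k_0$th.
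\end{proof}

The number $r_k$ is the classical proportion of chord diagrams with one face \cite{HZ}. The lemma expresses the recurrence of the split-merge chain studied in \cite{DMZZ}.

\subsection{Thin lists}
Let $\zeta$ be an $n$-cycle and $\eps<1/2$. A list $(s_1,\dots,s_K)$ of transpositions is \emph{$\eps$-thin for $\zeta$} if $s_K\cdots s_1\zeta$ has $K+1$ cycles, and one of them, $B$, has at least $(1-\eps)n$ points. The \emph{shadow} of the list is
\[
W=\{x:\ x\notin B\text{ or }\zeta(x)\notin B\}.
\]
It has at most $2\eps n$ points.

\begin{lemma}\label{lem:thin}
Let $(s_1,\dots,s_K)$ be $\eps$-thin for $\zeta=f_k\cdots f_1c$, and suppose that no transposition $f_j$ moves a point of $W$. Then every $s_i$ has length at most $\eps n$ and commutes with every $f_j$. Moreover, for all $i\le K$ and $j\le k$,
\[
\kappa(s_i\cdots s_1f_j\cdots f_1c)=\kappa(f_j\cdots f_1c)+i .
\]
\end{lemma}

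\begin{proof}
Starting from $\zeta$, each left multiplication by an $s_i$ splits a cycle. All cycles therefore keep the cyclic order of $\zeta$, and $s_i=(x\,y)$ cuts a cycle into its traces on the $\zeta$-arcs $(x,y]$ and $(y,x]$.

We claim that one of these two arcs is disjoint from $B$, and that each cycle not containing $B$ lies in an arc disjoint from $B$. If the cycle being cut contains $B$, then $B$ lies in one trace, and the other arc avoids $B$. Otherwise, by induction, the cycle lies in an arc avoiding $B$, and so does one of $(x,y]$ and $(y,x]$. This proves the claim. Hence the endpoints of $s_i$ are joined by a closed $\zeta$-arc contained in $W$, of at most $\eps n$ steps.

All the permutations $f_j\cdots f_1c$, including $c$ and $\zeta$, agree on $W$. This gives the bound on lengths, and commutation is clear. Left multiplication by $s_i\cdots s_1$ replaces each maximal arc of $W$ by a path with the same entrance and exit, together with some closed cycles. The result depends only on the restriction of the permutation to $W$. The number of new cycles is thus the same as for $\zeta$, namely $i$.
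\end{proof}

\begin{lemma}\label{lem:core}
Fix $C>0$ and $\eps\in(0,1/2)$. Uniformly in $K\le C/\rho$,
\[
\P\big((t_1,\dots,t_K)\text{ is $\eps$-thin for }c\big)\ge(1-\rho)^K-o(1).
\]
\end{lemma}

\begin{proof}
The event concerns the cycle type of $t_{K+1}\cdots t_m$, so we may work with a uniform element of $\C$. View it as a connected multigraph on $[n]$ with edges labeled by $[m]$. Deleting a leaf and its edge simply deletes that vertex from its cycle in the product. So a tuple lies in $\C$ if and only if it is connected and the edges of its $2$-core multiply to a full cycle on the vertices of the core.

A core with $v$ vertices has $v-1+2g$ edges. Given the core, there are $vn^{n-v-1}$ forests rooted on it, and $m!/(v-1+2g)!$ ways to label their edges. With \eqref{eq:count}, we obtain
\begin{equation}\label{eq:A}
A_n:=4^{-g}n^{2g-1}[z^{2g}]\Big(\frac{\sinh z}z\Big)^{n-1}=\frac{|\C|}{m!\,n^{n-1}}=\sum_v\gamma_v\frac{(n)_v}{n^v},
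\end{equation}
where the $\gamma_v\ge0$ depend on $g$ but not on $n$. The number $V$ of core vertices has law proportional to the terms of this sum. Given $V$, the forest and its labels are uniform.

\emph{The core is not too large.} We compare $A_{n+1}$ with $A_n$. By \eqref{eq:mode}, adding an independent copy of $X^{(\tau)}$ to $Y$ cannot increase the probability of the value $g$. Hence
\[
\E\Big[\frac{n+1}{n+1-V}\Big(1+\frac1n\Big)^{-V}\Big]\le\frac{A_{n+1}}{A_n}\le\Big(1+\frac1n\Big)^{2g-1}\frac{\sinh\tau}\tau .
\]
The expression in brackets is log-convex in $V$. Put $y=\E V/(n+1)\le1$. Jensen's inequality gives
\[
-\log(1-y)\le\frac{\E V+2g-1}n+\log\frac{\sinh\tau}\tau\le y+\tau\coth\tau-1+\log\frac{\sinh\tau}\tau .
\]
The two extreme members are equal when $y$ is replaced by $y_0=1+\tau-\tau\coth\tau\in(0,1)$. As $-\log(1-y)-y$ is increasing, $y\le y_0$. Since $Ny_0+2g=N\tau=\rho m$, the number $e=V-1+2g$ of core edges satisfies $\E e\le\rho m+1$.

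Given $e$, the edges $1,\dots,K$ all avoid the core with probability at least $(1-e/(m-K))_+^K$. This is a convex function of $e$, so the unconditional probability is at least
\begin{equation}\label{eq:avoid}
\Big(1-\frac{\rho m+1}{m-K}\Big)_+^K\ge(1-\rho)^K-\frac{K(\rho K+1)}{m-K}=(1-\rho)^K-o(1).
\end{equation}

\emph{The core is not too small.} Let $n'=\lceil n/2\rceil$. For $v\le\sqrt{n'}$ we have $(n')_v/n'^v\ge1/2$. So \eqref{eq:A} gives
\[
\P(V\le\sqrt{n'})\le 2A_{n'}/A_n\le2(n'/n)^{2g-1}\to0 .
\]

\emph{Conclusion.} In a uniform forest on $[n]$ with $v$ given roots, a non-root vertex has depth greater than $d$ with probability $(n-v-1)_d/n^d\le(1-v/n)^d$. Its mean depth is thus at most $n/v$. Given $V>\sqrt{n'}$, the expected number of vertices separated from the core by one of the edges $1,\dots,K$ is therefore at most
\[
n\cdot\frac nV\cdot\frac Km=o(n).
\]
On the event in \eqref{eq:avoid}, deleting these $K$ edges leaves $K$ trees and one component containing the core. Each of them gives one cycle of $t_{K+1}\cdots t_m$. By Markov's inequality, the trees contain at most $\eps n$ vertices in total, outside an event of probability $o(1)$.
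\end{proof}

\subsection{Proof of Theorem~\ref{thm:sieve} and Corollary~\ref{cor:sieve}}
Fix $\eta>0$. Let $i_1<i_2<\cdots$ be the indices with $\xi_i\ne\id$, and put $f_j=\xi_{i_j}$. Choose $k_0>C/\eta$, so that $\P(i_{k_0}\le C/\rho)\le\eta$. Let $k$ be the first index $k\ge k_0$ such that $\zeta=f_k\cdots f_1c$ is an $n$-cycle. We call $\omega=(i_1,f_1,\dots,i_k,f_k)$ the \emph{pattern} of $(\xi_i)$. A given pattern has probability
\[
q(\omega)=\Big(\rho\Big/\binom n2\Big)^k(1-\rho)^K,\qquad K=i_k-k .
\]

By Lemma~\ref{lem:rec} and Markov's inequality, there are constants $k_1,C',\delta>0$ with the following property. Let $\Omega$ be the set of patterns such that $k\le k_1$, $C/\rho<i_k\le C'/\rho$, and every $f_j$ has length greater than $\delta n$. Then $\sum_{\omega\in\Omega}q(\omega)\ge1-4\eta$ for large $n$.

Choose $\eps_n\to0$ so slowly that Lemma~\ref{lem:core} holds with $C'$ and $\eps_n$ in each of the genera $g-j$, $j\le k_1/2$. For $\omega\in\Omega$, let $E_\omega$ be the event that
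\begin{itemize}
\item $t_{i_j}=f_j$ for all $j\le k$;
\item the other $K$ transpositions among $t_1,\dots,t_{i_k}$ form an $\eps_n$-thin list for $\zeta$, whose shadow contains no point moved by an $f_j$.
\end{itemize}
By Lemma~\ref{lem:thin}, on $E_\omega$ the $f_j$ are exactly the transpositions of length greater than $\delta n$ among the first $i_k$, once $n$ is large. Since $k$ is defined by a stopping rule, the events $E_\omega$ are disjoint.

On $E_\omega$ we can commute the $f_j$ to the front and delete them. This is a bijection from $E_\omega$ to the factorizations of $\zeta$ of genus $g-k/2$ whose first $K$ terms are $\eps_n$-thin with shadow avoiding the $f_j$.

Consider a uniform factorization of $\zeta$ of genus $g-k/2$. The parameter $\rho$ increases with the genus, so Lemma~\ref{lem:core} shows that its first $K$ terms are thin with probability at least $(1-\rho)^K-o(1)$. Its law is invariant under conjugation by $\zeta$. Hence the probability that they are thin and that a given point lies in the shadow is at most $2\eps_n$. With \eqref{eq:ratio}, we get, uniformly on $\Omega$,
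\[
\P(E_\omega)\ge\Big(\rho\Big/\binom n2\Big)^k\big((1-\rho)^K-o(1)\big).
\]
For each $k$ there are at most $(C'/\rho)^k\binom n2^k$ patterns in $\Omega$, so the error terms sum to $o(1)$. Therefore
\[
\sum_{\omega\in\Omega}\min\big(\P(E_\omega),q(\omega)\big)\ge1-4\eta-o(1).
\]
We can thus couple $F$ and $(\xi_i)$ so that, with at least this probability, the pattern $\omega$ of $(\xi_i)$ lies in $\Omega$ and $E_\omega$ occurs. Then (1), (2) and (3) follow from Lemma~\ref{lem:thin} and \eqref{eq:G}. As $\eta$ is arbitrary, Theorem~\ref{thm:sieve} is proved.

For the corollary, note that a chord of length at most $\eps n$ lies within distance $2\pi\eps$ of the circle. Both process limits then follow from the corresponding limits for the independent sequence $(\xi_i)$. Finally, $\X_m$ contains the chords of the $\xi_i$ with $i\le C/\rho$, with probability tending to $1$. These become dense in the disk as $C\to\infty$. \qed

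\section{The genus process}\label{sec:genus}

We prove Theorem~\ref{thm:genus}. Passing to a subsequence, we may assume that $\tau$ converges in $[0,\infty]$. If $\tau\to\infty$, then $n=o(g)$, and \eqref{eq:G} gives $G_k=k/2+O(n)$. Since $u(x)=x/2+O(1)$, the theorem follows in this case.

We now assume that $\tau$ is bounded, so that $g\asymp n\tau^2$.

\subsection{Continuous time}
Reversing a tuple preserves $\C$. So, by \eqref{eq:G}, the process $(G_k)$ has the law of the number of splits among the last $k$ steps of a uniform element of $\C$.

Let each transposition ring at rate $2\tau/n$ during the time interval $[0,1]$, and condition the ordered product to be an $n$-cycle. By \eqref{eq:Z}, the number of rings has the law of $N+2Y$. Given $Y=g$, we obtain a uniform element of $\C$ with independent uniform times.

Expectations below refer to this Poisson model, whereas $o_P$ refers to its law given $Y=g$. By \eqref{eq:mode}, an event of probability $O(1/g)$ in the first has probability $o(1)$ in the second.

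Let $\pi_p$ be the product of the rings before time $p$. Let $k_p$ be the number of later rings, and $\Gamma_p=(k_p+1-\kappa(\pi_p))/2$ the number of later splits. Fix $x\in(0,1]$ and put
\[
p=1-x(1-1/\lambda)\ \ge\ p_c:=1/\lambda,\qquad \sigma=(1-p)\tau .
\]
Then $1-p\le2\tau$ and $n\sigma=O(g)$. Our goal is
\begin{equation}\label{eq:goal}
\Gamma_p=g\Big(1-\frac{u(p\lambda)}{u(\lambda)}\Big)+o_P(g).
\end{equation}

Given $\pi_p$, the generating function of $k_p$ is $Z_{\sigma s}(\pi_p)/Z_\sigma(\pi_p)$. Let $\ell_i$ be the cycle lengths of $\pi_p$. By \eqref{eq:Z}, the conditional mean of $k_p$ is $\sum_i\ell_i\sigma\coth(\ell_i\sigma)-\sigma\coth\sigma$, and its conditional variance is at most $2n\sigma$. Put
\[
\varphi(z)=1+z-z\coth z=1-\frac{2z}{e^{2z}-1},\qquad 0\le\varphi(z)\le\min(1,z).
\]
Chebyshev's inequality gives
\begin{equation}\label{eq:Gamma}
2\Gamma_p=n\sigma-\sum_i\varphi(\ell_i\sigma)+o_P(g).
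\end{equation}

\subsection{Tree components}
Let $T_j$ be the number of tree components with $j$ vertices in the multigraph formed by the rings before time $p$. Each is a cycle of $\pi_p$. Put $\mu=\lambda-2\tau$, so that $\mu=\lambda^*$, and define
\begin{equation}\label{eq:theta}
\begin{split}
\theta_j&=\frac{j^{j-2}}{p\tau\,j!}\Big(\frac{p\tau e^{-p\tau\coth\tau}}{\sinh\tau}\Big)^j\sinh(j\sigma)\\
&=\frac{j^{j-2}}{2p\tau\,j!}\Big[(p\lambda e^{-p\lambda})^j-(p\mu e^{-p\mu})^j\Big].
\end{split}
\end{equation}
The ratio of the second term in brackets to the first is $e^{-2j\sigma}$. Recall the classical identities
\[
\sum_j\frac{j^{j-1}}{j!}(ye^{-y})^j=y^*,\qquad\sum_j\frac{j^{j-2}}{j!}(ye^{-y})^j=y^*-\frac{(y^*)^2}2 .
\]
With $w=(p\lambda)^*$, the first gives
\begin{equation}\label{eq:mass}
\sum_jj\theta_j=\frac{w-p\mu}{2p\tau}\le1,\qquad\text{with equality if }p=p_c .
\end{equation}
Next, $(1-e^{-2z})\varphi(z)=1-e^{-2z}-2ze^{-2z}$, so
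\[
2p\tau\sum_j\theta_j\varphi(j\sigma)=w-\frac{w^2}2-p\mu+\frac{p^2\mu^2}2-2\sigma p\mu .
\]
Using $\lambda-\mu=2\tau$ and $\lambda u(\lambda)=2\tau(\tau\coth\tau-1)=4\tau g/N$, this rearranges to
\begin{equation}\label{eq:profile}
\sigma-\sum_j\theta_j\varphi(j\sigma)=\frac\lambda{2\tau}\big(u(\lambda)-u(p\lambda)\big)=\frac{2g}N\Big(1-\frac{u(p\lambda)}{u(\lambda)}\Big).
\end{equation}

Fix a large constant $A$, and let $L=\lceil A/\tau^2\rceil$. By Stirling's formula, $\theta_j=O(j^{-5/2}/\tau)$. So, with constants independent of $A$,
\begin{equation}\label{eq:tails}
\sum_{j>L}j\theta_j=O(A^{-1/2}),\qquad n\sum_{j>L}\theta_j\le\frac nL=O(g/A).
\end{equation}

\begin{lemma}\label{lem:trees}
If $0\le f(j)\le j$, where $f$ may depend on $n$, then
\[
\sum_{j\le L}f(j)T_j=n\sum_{j\le L}f(j)\theta_j+o_P(n).
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $A$. Let $q\in\{1,2\}$ and $j_1,\dots,j_q\le L$. Put $J=\sum j_i$ and $\delta=J/n=O(1/g)$. We compute the expected number $M$ of $q$-tuples of distinct tree components with these sizes.

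Give each ring the weight $2\tau/n$, and integrate over the ring times. The total weight is $Z_\tau(\id)$. There are $(n)_J/\prod j_i!$ choices of vertex sets. The trees on a set of size $j$ have total weight $j^{j-2}(2p\tau/n)^{j-1}$.

Suppose that the rings before time $p$ on the other $n'=n-J$ points have product $\pi'$. By \eqref{eq:Z}, the completions after time $p$ have weight
\[
\frac{n'}n\,Z'_\sigma(\pi')\prod_i2\sinh(j_i\sigma),
\]
where $Z'$ is the function \eqref{eq:Z} on $n'$ points. Summing $Z'_\sigma(\pi')$ over these rings adds the intensities $2p\tau/n$ and $2\sigma/n'$, and gives $Z'_{\tau(1-p\delta)}(\id)$. Comparing with \eqref{eq:theta}, we find $M=e^\Delta\prod_in\theta_{j_i}$, where
\[
\Delta=\log\frac{(n)_J}{n^J}+(n-J-1)\log\frac{\sinh(\tau(1-p\delta))}{\sinh\tau}+Jp\tau\coth\tau .
\]

The first term is $-n[(1-\delta)\log(1-\delta)+\delta]+O(\delta)$. Expanding $\log(\sinh z/z)$ at $\tau$, we see that the logarithm in the second term is
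\[
\log(1-p\delta)-p\delta(\tau\coth\tau-1)+O(\tau^2\delta^2).
\]
Since $\tau\coth\tau-1=O(\tau^2)$ and $1-p=O(\tau)$, we obtain
\[
\Delta=n\Big[(1-\delta)\log\frac{1-p\delta}{1-\delta}-(1-p)\delta\Big]+O(n\tau^2\delta^2+\delta)=O(n\tau^2\delta^2+\delta)=O(1/g).
\]
By \eqref{eq:mass}, the sum in the lemma has mean $n\sum_{j\le L}f(j)\theta_j+O(n/g)$. Its variance is $O(n^2/g+nL)=O(n^2/g)$. Chebyshev's inequality concludes the proof.
\end{proof}

\subsection{End of the proof}
Let $R_p$ be the part of the sum in \eqref{eq:Gamma} that comes from cycles other than the tree components of size at most $L$. Apply Lemma~\ref{lem:trees} with $f(j)=\varphi(j\sigma)/\sigma$. Together with \eqref{eq:Gamma}, \eqref{eq:profile} and \eqref{eq:tails}, it gives
\begin{equation}\label{eq:R}
2\Gamma_p=2g\Big(1-\frac{u(p\lambda)}{u(\lambda)}\Big)-R_p+O(g/A)+o_P(g).
\end{equation}

First take $p=p_c$. By Lemma~\ref{lem:trees} with $f(j)=j$, and by \eqref{eq:mass} and \eqref{eq:tails}, the cycles counted in $R_{p_c}$ have total length $O(nA^{-1/2})+o_P(n)$. Since $\varphi(z)\le z$, we get $R_{p_c}=O(gA^{-1/2})+o_P(g)$. Letting $A\to\infty$ proves \eqref{eq:goal} at $p_c$, that is, $\Gamma_{p_c}=g+o_P(g)$. There are $g$ splits in all, so only $o_P(g)$ of them occur before $p_c$.

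Now let $p>p_c$. Since $\varphi\le1$, the sum $R_p$ is at most $n/L$ plus the number of cycles of length at most $L$ that are not tree components. A cycle built from fixed points by merges alone is a tree component. So each of the cycles in question has grown, by merges alone, from a piece of length at most $L$ produced by a split. Distinct cycles come from distinct pieces. The splits before $p_c$ account for $o_P(g)$ pieces.

To count the later ones, observe that at time $p'$ and in state $\pi$, the transposition $t$ rings at rate
\[
\frac{2\tau}n\,\frac{Z_{\sigma'}(\pi t)}{Z_{\sigma'}(\pi)},\qquad\sigma'=(1-p')\tau .
\]
For a split into lengths $j$ and $j'$, the last ratio is $2\sinh(j\sigma')\sinh(j'\sigma')/\sinh((j+j')\sigma')\le1$. At most $nL$ transpositions split off a piece of length at most $L$. The expected number of such splits after $p_c$ is therefore at most $2\tau L(1-p_c)=O(A)$. By Markov's inequality, this number is $o_P(g)$.

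Hence $R_p=O(g/A)+o_P(g)$. Letting $A\to\infty$ in \eqref{eq:R} proves \eqref{eq:goal}.

Finally, given $Y=g$, the variable $k_p$ is binomial with mean $xm(1-1/\lambda)\to\infty$, so it is equivalent to this mean in probability. Along our subsequence, the functions
\[
x\mapsto1-\frac{u(\lambda-x(\lambda-1))}{u(\lambda)}
\]
converge uniformly on $[0,1]$ to a continuous function increasing from $0$ to $1$. When $\tau\to0$, the limit is $1-(1-x)^3$. Since $G_k$ is nondecreasing and at most $g$, applying \eqref{eq:goal} on a finite grid of values of $x$ gives uniform convergence in $k$. If $g=o(n)$, then $m(1-1/\lambda)\sim\sqrt{6gn}$, which gives the last assertion of Theorem~\ref{thm:genus}. \qed

\begin{thebibliography}{99}
\bibitem{AK} G. Alon and G. Kozma, The probability of long cycles in interchange processes, \emph{Duke Math. J.} 162 (2013), 1567--1585.
\bibitem{BL} S. Barazer and B. Louf, High genus one part monotone Hurwitz numbers, arXiv:2604.01190.
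\bibitem{BD} N. Berestycki and R. Durrett, A phase transition in the random transposition random walk, \emph{Probab. Theory Related Fields} 136 (2006), 203--233.
\bibitem{BM} O. Bernardi and A. H. Morales, Bijections and symmetries for the factorizations of the long cycle, \emph{Adv. in Appl. Math.} 50 (2013), 702--722.
\bibitem{CFF} G. Chapuy, V. F\'eray and \'E. Fusy, A simple model of trees for unicellular maps, \emph{J. Combin. Theory Ser. A} 120 (2013), 2064--2092.
\bibitem{CLW} G. Chapuy, B. Louf and H. Walsh, Random partitions under the Plancherel--Hurwitz measure, high genus Hurwitz numbers and maps, arXiv:2206.11315.
\bibitem{Dar} J. N. Darroch, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 35 (1964), 1317--1321.
\bibitem{Dev86} L. Devroye, \emph{Non-Uniform Random Variate Generation}, Springer, 1986.
\bibitem{Dev12} L. Devroye, Simulating size-constrained Galton--Watson trees, \emph{SIAM J. Comput.} 41 (2012), 1--11.
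\bibitem{DMZZ} P. Diaconis, E. Mayer-Wolf, O. Zeitouni and M. Zerner, The Poisson--Dirichlet law is the unique invariant distribution for uniform split-merge transformations, \emph{Ann. Probab.} 32 (2004), 915--938.
\bibitem{FK} V. F\'eray and I. Kortchemski, The geometry of random minimal factorizations of a long cycle via biconditioned bitype random trees, \emph{Ann. H. Lebesgue} 1 (2018), 149--226.
\bibitem{FLT} V. F\'eray, B. Louf and P. Th\'evenin, Random generation and scaling limits of fixed genus factorizations into transpositions, \emph{Probab. Theory Related Fields} 184 (2022), 681--748.
\bibitem{Gou} I. P. Goulden, A differential operator for symmetric functions and the combinatorics of multiplying transpositions, \emph{Trans. Amer. Math. Soc.} 344 (1994), 421--440.
\bibitem{HZ} J. Harer and D. Zagier, The Euler characteristic of the moduli space of curves, \emph{Invent. Math.} 85 (1986), 457--485.
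\bibitem{Jac} D. M. Jackson, Some combinatorial problems associated with products of conjugacy classes of the symmetric group, \emph{J. Combin. Theory Ser. A} 49 (1988), 363--369.
\bibitem{LT} B. Louf and L. Teyssier, Very high genus double Hurwitz numbers via mixing times, arXiv:2610.16818.
\bibitem{Pit97} J. Pitman, Probabilistic bounds on the coefficients of polynomials with only real zeros, \emph{J. Combin. Theory Ser. A} 77 (1997), 279--303.
\bibitem{Pit99} J. Pitman, Coalescent random forests, \emph{J. Combin. Theory Ser. A} 85 (1999), 165--193.
\bibitem{Pug} W. Pugh, Skip lists: a probabilistic alternative to balanced trees, \emph{Comm. ACM} 33 (1990), 668--676.
\bibitem{SSV} B. Shapiro, M. Shapiro and A. Vainshtein, Ramified coverings of $S^2$ with one degenerate branching point and enumeration of edge-ordered graphs, \emph{Amer. Math. Soc. Transl. Ser. 2} 180 (1997), 219--227.
\bibitem{The} P. Th\'evenin, A geometric representation of fragmentation processes on stable trees, \emph{Ann. Probab.} 49 (2021), 2416--2476.
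\end{thebibliography}

\end{document}
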